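\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\lp}{\mathbb{LP}}
\newcommand{\mo}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\newtheorem{Exa}[theorem]{Example}
\newtheorem{Def}[theorem]{Definition}

\begin{document}

\title{Limits of linear systems along singular degenerations}
\author{Claude}
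\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all the schematic limits of the divisors of a linear series along any flat projective degeneration with reduced special fiber, in any dimension and characteristic, with no hypothesis on the singularities of the total space. They are parameterized by a quiver Grassmannian. We also determine the scheme structure of the closure of the linear system in the Hilbert scheme: it is Zariski locally a Mustafin variety. In particular, the limit of the linear system is reduced and Cohen--Macaulay, and its components are rational. Reducedness of the special fiber cannot be dropped: if it fails at a single point, the closure can be any blowup of projective space centered in the special fiber.
\end{abstract}

\maketitle

\noindent\textbf{Keywords.} Linear Series $\cdot$ Quiver Grassmannians $\cdot$ Mustafin Varieties $\cdot$ Hilbert Schemes

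\tableofcontents

\section{Introduction}

The aim of this paper is to describe the limit of a linear system of divisors when the variety carrying it degenerates. Let $\X$ be flat and projective over a discrete valuation ring, with special fiber $X$, and let $V$ be a linear series of projective dimension $r$ on the generic fiber. The divisors of $V$ form a projective space inside the relative Hilbert scheme of $\X$. Let $Z$ be its closure. We ask which subschemes of $X$ are parameterized by $Z$, and what kind of scheme $Z$ is. We answer both questions whenever $X$ is reduced.

The subject goes back to the limit linear series of Eisenbud and Harris \cite{EH}. For a curve with two components meeting at a node, Esteves and Osserman \cite{EO} described the limit of the linear system in the symmetric product, and Esteves, Nigro and Rizzo \cite{ENR} treated nonregular smoothings of the same curve. For arbitrary nodal curves, the spaces of limit sections were studied by Osserman \cite{O} and by Amini and Esteves \cite{AE}. For semistable degenerations of surfaces, the special fiber of $Z$ is the \emph{limit linear system} of Ciliberto and Dedieu \cite{CD}, who computed it in examples in order to count nodal curves; see also \cite{B+}.

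The closest earlier work is that of Esteves, Santos and Vital \cite{ESV1,ESV2}. In any dimension, they attach to the degeneration a representation of a $\Z^n$-quiver, called a \emph{linked net}. They show that the limit divisors are parameterized by its \emph{linked projective space}, the quiver Grassmannian of its subrepresentations of dimension one. They assume that $X$ is reduced and that $\X$ is regular, and they use regularity to extend the line bundle over $\X$ and to twist it by the components of $X$.

Regularity is a severe restriction. It forces $X$ to have hypersurface singularities. It fails for every pencil of surfaces in $\p^3$ at a reducible member, since the threefold $F_0F_1=tG$ is singular where $F_0=F_1=G=t=0$. It is also lost under ramified base change as soon as $X$ is singular, so it is not available in valuative arguments on moduli spaces. Resolving $\X$, when that is possible, changes both $X$ and its Hilbert scheme.

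We remove this hypothesis. Assuming only that $X$ is reduced and the generic fiber is geometrically integral, we prove:
\begin{enumerate}
\item The degeneration still gives an exact linked net. Its linked projective space carries a flat family of subschemes of $X$, with explicit ideals, whose members are exactly the limit divisors; see Theorem~\ref{limits}.
\item The closure $Z$ is Zariski locally a Mustafin variety. Hence $Z$ is normal, and its special fiber is reduced and Cohen--Macaulay; see Theorem~\ref{main}.
\item A model of the linked projective space is a strictly semistable resolution of $Z$. The components of the special fiber of $Z$ are rational and can be listed; see Corollary~\ref{components}.
\end{enumerate}
The second statement is our main result. Since nothing is assumed about total spaces, it applies to every boundary point of a family of linear systems over a base of any dimension; see Corollary~\ref{moduli}.

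We now explain the method. The components $X_0,\dots,X_n$ of $X$ need not be Cartier divisors of $\X$, but they do define valuations. For each $u\in\Z^{n+1}$, bounds on these valuations cut out a lattice $M_u$ in $V$, as in \cite{AE}. They also cut out a coherent extension $\J_u$ of the \emph{dual} of the line bundle. The sheaves $\J_u$ are usually not invertible, and they replace the linked net of line bundles of \cite{ESV1}. A point of the linked projective space is a compatible choice of lines $\ell_u$, and the corresponding ideal is $\sum_u\ell_u\J_u$.

The map from the linked projective space to $Z$ can contract subvarieties, so the structure of $Z$ requires a further argument. We decompose the ideal $I$ of a limit divisor into indecomposable summands. For each summand we find $u$ such that $\Hom(\J_u,I)$ has dimension one and is spanned by a surjection onto that summand; see Proposition~\ref{cover}. This forces the rational map $Z\dashrightarrow\p(M_u)$ to be defined at $I$, and these maps together give a chart of $Z$.

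The remaining hypothesis is needed. If $X$ is allowed one nonreduced point, then $Z$ can be any integral projective model of $\p^r$ dominating the standard one; see Theorem~\ref{universal}. Even for curves with regular total space, a double component of $X$ can produce a component of the limit that is not unirational; see Example~\ref{double}.

Two ingredients are not new. The first is the semistability of the scheme of compatible lines in a convex set of lattices, due to Mustafin \cite{M} and Faltings \cite{F}. Its relation to limit linear series is developed in \cite{HL}, \cite{HZ} and \cite{DEV}. We include a proof because we need the charts. The second is the theorem of Cartwright, H\"abich, Sturmfels and Werner \cite{CHSW} on the singularities of Mustafin varieties, recalled in Section~\ref{structure}.

Section~\ref{degenerations} constructs the lattices and the sheaves, and Section~\ref{lps} the linked projective space. We describe the limit divisors in Section~\ref{divisors} and the scheme $Z$ in Section~\ref{structure}. Section~\ref{applications} contains applications, and Section~\ref{nonreduced} treats nonreduced special fibers.

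Unless stated otherwise, $R$ is a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$; for other rings see Corollary~\ref{anydvr}. For a free module $M$ of finite rank, $\p(M)$ parameterizes its line subbundles. We order $\Z^{n+1}$ coordinatewise. We write $\chi_\gamma$ for the characteristic vector of $\gamma\subseteq\{0,\dots,n\}$ and put $\one:=(1,\dots,1)$.

\section{Degenerations of linear series}\label{degenerations}

Let $\X$ be flat and projective over $R$, with geometrically integral generic fiber $\X_\eta$. Then $\X$ is integral; let $F$ be its function field. Until the end of Section~\ref{structure} we assume that the special fiber $X$ is reduced. Let $X_0,\dots,X_n$ be its irreducible components.

\begin{Def}
A \emph{linear series} on $\X_\eta$ consists of a nonzero coherent subsheaf $\J$ of the constant sheaf $F$ and a subspace $V\subseteq\Hom(\J,\mo_{\X_\eta})\subseteq F$ of dimension $r+1\geq1$. The \emph{divisor} of a nonzero $s\in V$ is the subscheme with ideal $s\J$.
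\end{Def}

The usual case is $\J\cong L^{-1}$ and $V\subseteq H^0(\X_\eta,L)$ for an invertible sheaf $L$. The definition covers linear systems of Weil divisors as well. Since $K$ is algebraically closed in $F$, we have $\End(\J)=K$. Thus taking divisors gives a proper monomorphism, that is, a closed embedding $\p(V)\to\Hilb_{\X_\eta}$.

\begin{Def}
We let $Z\subseteq\Hilb_{\X/R}$ be the schematic closure of $\p(V)$, and $Z_k$ its special fiber. Let $K'/K$ be a finite extension with valuation ring $R'$, and let $s\in V\otimes K'$ be nonzero. The special fiber of the schematic closure in $\X_{R'}$ of the divisor of $s$ is called a \emph{limit divisor}.
\end{Def}

The scheme $Z$ is integral, flat and projective over $R$, and each limit divisor is a point of $Z(k)$.

As $X$ is reduced, the maximal ideal of the local ring of $\X$ at the generic point of $X_i$ is generated by $t$. So this ring defines a discrete valuation $v_i$ of $F$, with $v_i(t)=1$ and residue field $k(X_i)$. Put $v:=(v_0,\dots,v_n)$.

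\begin{Lem}\label{basic} The following statements hold:
\begin{enumerate}
\item Let $U\subseteq\X$ be open and $f\in\mo(U_\eta)$. Then $f\in\mo(U)$ if and only if $v_i(f)\geq0$ for each $X_i$ meeting $U$.
\item For each finite-dimensional $K$-subspace $W\subseteq F$, the modules $\{f\in W\mid v_i(f)\geq0\}$ are lattices, and the differences $v_i(f)-v_j(f)$ are bounded on $W-\{0\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
For the ``if'' part of (1), assume $U$ affine and write $f=a/t^m$ with $a\in\mo(U)$ and $m\geq0$ minimal. If $m>0$, then $a$ vanishes at the generic points of the reduced scheme $X\cap U$. So $t$ divides $a$, a contradiction. The converse is clear. Statement (2) holds because each $v_i$ defines a norm on $W$, and all norms on a finite-dimensional space over a complete field are equivalent.
\end{proof}

Fix a bound $c$ for the differences $|v_i-v_j|$ on $V-\{0\}$. For $u\in\Z^{n+1}$ and $U\subseteq\X$ open, put
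\begin{align*}
M_u&:=\{s\in V\mid v_i(s)\geq-u_i\text{ for each }i\},\\
\J_u(U)&:=\{g\in\J(U_\eta)\mid v_i(g)\geq u_i\text{ for each }X_i\text{ meeting }U\}.
\end{align*}
By Lemma~\ref{basic}, each $M_u$ is a lattice and $M_u\J_u\subseteq\mo_\X$. The sheaf $\J_u$ is a finite intersection of quasi-coherent subsheaves of $F$, and any nonzero $s\in M_u$ embeds it in $\mo_\X$. So it is coherent. It is flat over $R$ with generic fiber $\J$, and its stalk at the generic point of $X_i$ is generated by $t^{u_i}$. In particular,
\begin{equation}\label{MHom}
M_u=V\cap\Hom(\J_u,\mo_\X).
\end{equation}
If $u\leq u'$ then $M_u\subseteq M_{u'}$ and $\J_u\supseteq\J_{u'}$. Also, $M_{u+\one}=t^{-1}M_u$ and $\J_{u+\one}=t\J_u$.

Put $E:=\prod_ik(X_i)$. The \emph{support} of an element of $E$ is the set of indices of its nonzero coordinates. For $\gamma\subseteq\{0,\dots,n\}$, let $\E_\gamma$ be the direct sum over $i\in\gamma$ of the constant sheaves $k(X_i)$ on $X_i$. Write $\E$ for the sum over all $i$, so that $\mo_X\subseteq\E$. The maps
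$$
s\mapsto\big((t^{u_i}s)|_{X_i}\big)_i\quad\text{and}\quad g\mapsto\big((t^{-u_i}g)|_{X_i}\big)_i
$$
give inclusions
$$
V_u:=M_u/tM_u\subseteq E\quad\text{and}\quad J_u:=\J_u/t\J_u\subseteq\E.
$$
Under them, the product $V_u\otimes J_u\to\mo_X$ is coordinatewise multiplication, and $V_{u+\one}=V_u$. For $u\leq u'$, the map $V_u\to V_{u'}$ sets to zero the coordinates $i$ with $u_i<u'_i$ and keeps the others.

Let $H:=\{-v(s)\mid s\in V-\{0\}\}$. It is the set of $u$ such that $V_u$ has an element of full support. Following \cite{ESV1}, we call it the \emph{effective locus}.

For $n>0$, the $\Z^n$-quiver of \cite{ESV1} has vertex set $\Z^{n+1}/\Z\one$ and an arrow of type $i$ from each $u$ to $u+\chi_{\{i\}}$. The $V_u$ form a representation of it. For regular $\X$ and invertible $\J$ it is the representation constructed there. The next statement is included for comparison, and its terminology is not used afterwards.

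\begin{proposition}
The set $H/\Z\one$ is finite, and for each $u$ there is $u'\in H$ with $u'\leq u$ and $M_{u'}=M_u$. For $n>0$, the $V_u$ form an exact linked net.
\end{proposition}

\begin{proof}
Finiteness follows from Lemma~\ref{basic}. As $k$ is infinite, there is $s\in M_u$ minimizing all the $v_i$ on $M_u$ simultaneously; take $u':=-v(s)$.

The map along a path sets to zero the coordinates in the set $\gamma$ of types of its arrows. So it depends only on $\gamma$ and the endpoints, it vanishes if all types occur, and the kernels for disjoint sets of types intersect trivially. These are the axioms of a linked net. The kernel of $V_u\to V_{u+\chi_\gamma}$ consists of the elements supported in $\gamma$, that is, of the classes of the elements of $M_{u+\chi_\gamma-\one}$. This is exactness.
\end{proof}

Let $J_u^\gamma\subseteq\E_\gamma$ be the projection of $J_u$, so that $J_u^\gamma=\J_u/\J_{u+\chi_\gamma}$. Hilbert polynomials are taken with respect to a fixed very ample sheaf $\mo_\X(1)$.

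\begin{Lem}\label{pieces} The following statements hold:
\begin{enumerate}
\item $J^\gamma_{u+\one}=J^\gamma_u$.
\item If $u\leq u'$ and $u_i=u'_i$ for each $i\in\gamma$, then $J^\gamma_{u'}\subseteq J^\gamma_u$.
\item If $\gamma\cap\delta=\emptyset$, the projection $J_u^{\gamma\cup\delta}\to J_u^\gamma$ is surjective with kernel $J^\delta_{u+\chi_\gamma}$.
\item All the $J_u$ have the same Hilbert polynomial.
\end{enumerate}
\end{Lem}

\begin{proof}
The first three follow from the definitions. The last holds because $\J_u$ is flat with generic fiber $\J$.
\end{proof}

\section{Linked projective spaces}\label{lps}

\begin{Def}
For an $R$-scheme $T$, let $\lp(T)$ be the set of families of line subbundles $\ell_u\subseteq M_u\otimes\mo_T$, for $u\in\Z^{n+1}$, such that $\ell_u$ maps into $\ell_{u'}$ whenever $u\leq u'$, and the isomorphism $t\colon M_{u+\one}\to M_u$ takes $\ell_{u+\one}$ onto $\ell_u$.
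\end{Def}

Such a family is determined by the $\ell_u$ for $u$ in a set of representatives of $H/\Z\one$. So $\lp$ is a closed subscheme of a finite product of the $\p(M_u)$. Its generic fiber is $\p(V)$, and its special fiber $\lp_k$ is the linked projective space of the net $(V_u)$.

A point $x\in\lp(k)$ is a family of lines $x_u\subseteq V_u$. We call $u$ \emph{primitive} for $x$ if the map $x_{u'}\to x_u$ is zero for each $u'\leq u$ distinct from $u$.

\begin{proposition}\label{polygon}
Let $x\in\lp(k)$. The primitive elements for $x$ form an increasing sequence $(u^j)_{j\in\Z}$. There is an ordered partition $I_1,\dots,I_p$ of $\{0,\dots,n\}$ such that $u^{j+1}=u^j+\chi_{I_j}$, where the index of $I_j$ is read modulo $p$. Furthermore:
\begin{enumerate}
\item If $\rho(u)$ denotes the largest $u^j$ with $u^j\leq u$, then $x_{\rho(u)}\to x_u$ is nonzero.
\item The support of $x_{u^j}$ is $I_j$.
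\end{enumerate}
\end{proposition}

We call $u^1,\dots,u^p$ the \emph{polygon} of $x$.

\begin{proof}
Fix $u$, and let $u'\leq u$ be such that $x_{u'}\to x_u$ is nonzero. Then $u'_i=u_i$ for some $i$ in the support of $x_{u'}$. A lift $s\in M_{u'}$ of a generator of $x_{u'}$ has $v_i(s)=-u_i$, whence $u'_l\geq-v_l(s)\geq u_i-c$ for each $l$. So there are finitely many such $u'$, and a minimal one is primitive. Thus each $x_u$ is the image of $x_{u'}$ for a primitive $u'\leq u$.

Let $u$ and $u'$ be primitive, and $w$ their coordinatewise minimum. Take $i$ in the support of $x_w$, and say $w_i=u_i$. Then $x_w\to x_u$ is nonzero, so $u=w\leq u'$. Hence the primitive elements are totally ordered. As their set is stable under translation by $\Z\one$, it has the stated form.

For (1), the nonzero map to $x_u$ found in the first paragraph factors through $x_{\rho(u)}$. For (2), the support is contained in $I_j$ because $x_{u^j}\to x_{u^{j+1}}$ is zero. It contains each $i\in I_j$ by (1) applied to $u^{j+1}-\chi_{\{i\}}$.
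\end{proof}

\begin{proposition}[Mustafin, Faltings]\label{chart}
If the polygon of $x\in\lp(k)$ has $p$ vertices, then $p\leq\min(n,r)+1$, and a neighborhood of $x$ in $\lp$ is isomorphic to an open subscheme of
$$
\Spec R[z_1,\dots,z_{r+1}]/(z_1\cdots z_p-t),
$$
with $z_1=\dots=z_p=0$ at $x$. In particular, $\lp$ is integral and strictly semistable over $R$.
\end{proposition}

\begin{proof}
The lattice $M_u$ does not change if each $u_i$ is replaced by $\min(u_i,c+\min_lu_l)$. Hence only finitely many lattices $M_u$ have $\rho(u)\in\{u^1,\dots,u^p\}$. So the locus $U\subseteq\lp$ where all the maps $\ell_{\rho(u)}\to\ell_u$ are isomorphisms is open. It contains $x$.

Let $P$ be defined like $\lp$, but using only the $u^j$. Forgetting the other lines identifies $U$ with the open subscheme of $P$ where all the maps $\ell_{\rho(u)}\to M_u\otimes\mo$ are nowhere zero. The inverse takes for $\ell_u$ the image of $\ell_{\rho(u)}$; these lines are compatible because $\rho$ preserves the order.

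It remains to describe $P$ near $x$. Write $M_{u^1}=W_1\oplus\dots\oplus W_p$ in such a way that
$$
M_{u^j}=t^{-1}(W_1\oplus\dots\oplus W_{j-1})\oplus W_j\oplus\dots\oplus W_p\quad\text{for }j=1,\dots,p+1.
$$
This identifies each $M_{u^j}$ with $\bigoplus W_a$. The inclusion in $M_{u^{j+1}}$ becomes the map $\varphi_j$ that multiplies $W_j$ by $t$ and is the identity on the other summands. As $\varphi_j$ kills $x_{u^j}$, this line lies in $W_j/tW_j$. In particular $W_j\neq0$, so $p\leq r+1$. Choose a basis of $W_j$ whose first coordinate is nonzero on $x_{u^j}$.

Near $x$, the line $\ell_{u^j}$ has a unique generator $y_j=(y_{j,a})_a$ for which that coordinate is $1$. Compatibility means that $\varphi_j(y_j)=z_jy_{j+1}$ for functions $z_j$, which are uniquely determined and vanish at $x$. With indices modulo $p$, the equations are
$$
y_{j,a}=z_jy_{j+1,a}\ \text{ for }a\neq j,\qquad ty_{j,j}=z_jy_{j+1,j}.
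$$
The former say that $y_{j,a}=z_j\cdots z_{a-1}y_{a,a}$ for $j<a<j+p$. The latter then reduce to $z_1\cdots z_p=t$. The remaining $r+1-p$ coordinates of the $y_{a,a}$ are free.

These charts cover $\lp$, because $\lp$ is proper over $R$. So $\lp$ is strictly semistable, and it is integral because it is flat with integral generic fiber.
\end{proof}

By Proposition~\ref{polygon}, we have $p=1$ if and only if some $x_u$ has full support, and then $x_u$ determines $x$. Every line of full support in $V_u$ occurs, as one sees by specializing a lift of it to $V$. So the smooth locus of $\lp_k$, which is dense, is the disjoint union over $u\in H/\Z\one$ of the open subsets of the $\p(V_u)$ parameterizing lines of full support. We denote their closures by $C_u$. They are the irreducible components of $\lp_k$.

\section{Limits of divisors}\label{divisors}

On $\X\times_R\lp$, multiplication gives maps $\J_u\boxtimes\ell_u\to\mo$. Let $\mathcal D\subseteq\X\times_R\lp$ be the closed subscheme whose ideal is the sum of their images.

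\begin{Lem}\label{saturated}
Let $R':=R[\tau]/(\tau^e-t)$, with fraction field $K'$. For each $R$-morphism $\Spec R'\to\lp$, the pullback of $\mathcal D$ is flat over $R'$.
\end{Lem}

\begin{proof}
The morphism is given by a nonzero $s\in V\otimes K'$, with $\ell_u=K's\cap(M_u\otimes R')$. The ideal of the pullback is $\sum_u\ell_u\J_u$. It is contained in $s\J_{K'}\cap\mo_{\X_{R'}}$, the ideal of the closure of the divisor of $s$. We need only prove the reverse inclusion.

The extension $F\otimes K'$ of $F$ is totally ramified at each $v_i$, and the extended valuation is given by
\begin{equation}\label{gauss}
v_i\Big(\sum_{a=0}^{e-1}\tau^af_a\Big)=\min_a\Big(\frac ae+v_i(f_a)\Big)\quad\text{for }f_a\in F.
\end{equation}
It follows that $M_u\otimes R'$ is the set of $s'\in V\otimes K'$ with $v(s')\geq-u$.

Let $U\subseteq\X$ be affine and open, and let $g\in\J(U_\eta)\otimes K'$ be such that $sg$ is regular on $U_{R'}$. Write $g=\sum_{a=0}^{e-1}\tau^ag_a$ with $g_a\in\J(U_\eta)$. Fix $a$, and define $u$ by
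$$
u_i:=\lceil-v_i(s)-a/e\rceil.
$$
Then $\tau^as\in\ell_u$. For each $X_i$ meeting $U$, Equation~\eqref{gauss} gives
$$
v_i(s)+a/e+v_i(g_a)\geq v_i(sg)\geq0.
$$
As $v_i$ takes integer values on $F^*$, we get $g_a\in\J_u(U)$. So $s\tau^ag_a\in\ell_u\J_u(U)$. Summing over $a$ finishes the proof.
\end{proof}

\begin{theorem}\label{limits} The following statements hold:
\begin{enumerate}
\item $\mathcal D$ is flat over $\lp$. It induces a surjective morphism $\alpha\colon\lp\to Z$ which is the identity on the generic fiber $\p(V)$.
\item If $x\in\lp(k)$ has polygon $u^1,\dots,u^p$ and partition $I_1,\dots,I_p$, then the ideal of the fiber $\mathcal D_x\subseteq X$ is
\begin{equation}\label{ideal}
\bigoplus_{j=1}^px_{u^j}J_{u^j}^{I_j}.
\end{equation}
\item The limit divisors are exactly the $\mathcal D_x$ for $x\in\lp(k)$. Each is the limit of a divisor defined over $K(t^{1/p})$ for some $p\leq\min(n,r)+1$.
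\end{enumerate}
\end{theorem}

\begin{proof}
Over $\p(V)$, the scheme $\mathcal D$ is the universal divisor. Let $x\in\lp(k)$, with a polygon of $p$ vertices. Setting $z_1=\dots=z_p=\tau$ in the chart of Proposition~\ref{chart}, and lifting the other coordinates, we obtain a point of $\lp$ over $R[\tau]/(\tau^p-t)$ that specializes to $x$. By Lemma~\ref{saturated}, the fiber $\mathcal D_x$ is the limit of the corresponding divisor. In particular, it has the same Hilbert polynomial as the generic fiber of $\mathcal D$.

Every point of $\lp$ specializes to a point of $\lp(k)$. By semicontinuity, all fibers of $\mathcal D$ have the same Hilbert polynomial. As $\lp$ is integral, $\mathcal D$ is flat by \cite[Thm.~III.9.9]{Ha}. The induced map to the Hilbert scheme has schematic image $Z$, because $\lp$ is integral and proper. This proves (1) and (3).

Near $x$, the map $\ell_{\rho(u)}\to\ell_u$ is an isomorphism, and $\J_u\subseteq\J_{\rho(u)}$. So the ideal of $\mathcal D_x$ is $\sum_jx_{u^j}J_{u^j}$. Since $x_{u^j}$ has support $I_j$, this sum is \eqref{ideal}.
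\end{proof}

\section{The limit of a linear system}\label{structure}

The \emph{Mustafin variety} of lattices $\Lambda_1,\dots,\Lambda_q\subseteq V$ is the schematic closure of the diagonal copy of $\p(V)$ in $\p(\Lambda_1)\times_R\dots\times_R\p(\Lambda_q)$. We will use the following result, \cite[Thm.~2.3]{CHSW}: \emph{a Mustafin variety is integral, normal and Cohen--Macaulay, and its special fiber is reduced and Cohen--Macaulay.}

Let $z\in Z(k)$, with ideal $I\subseteq\mo_X$. By \eqref{ideal}, the sheaf $I\subseteq\E$ has rank one on each component. An endomorphism of $I$ is determined by its action at the generic points, so $\End(I)$ is a finite-dimensional $k$-subalgebra of $E$. Being reduced, it is isomorphic to $k^q$ for some $q\leq n+1$. Its minimal idempotents give a partition $\Pi$ of $\{0,\dots,n\}$ in $q$ parts and a decomposition
$$
I=\bigoplus_{\gamma\in\Pi}I^\gamma,\qquad I^\gamma\subseteq\E_\gamma,\qquad\End(I^\gamma)=k.
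$$
The $I^\gamma$ are the indecomposable summands of $I$.

\begin{proposition}\label{cover}
For each $\beta\in\Pi$ there is $u\in\Z^{n+1}$ such that $\Hom(J_u,I)$ has dimension one and is spanned by a map with image $I^\beta$.
\end{proposition}

\begin{proof}
Choose $x\in\lp(k)$ over $z$, with polygon $u^1,\dots,u^p$ and partition $I_1,\dots,I_p$. By \eqref{ideal}, the partition $\Pi$ refines that by the $I_j$. Dividing by generators of the $x_{u^j}$, we get
\begin{equation}\label{split}
J_{u^j}^{I_j}=\bigoplus_{\gamma\in\Pi,\ \gamma\subseteq I_j}N^\gamma,\quad\text{with }N^\gamma\subseteq\E_\gamma\text{ and }N^\gamma\cong I^\gamma.
\end{equation}
Call $u$ \emph{adapted} if there is an ordering $\gamma_1,\dots,\gamma_q$ of $\Pi$, with $\gamma_1=\beta$, such that
\begin{equation}\label{adapted}
J^{\gamma_a}_{u+\chi_{\gamma_1}+\dots+\chi_{\gamma_{a-1}}}=N^{\gamma_a}\quad\text{for }a=1,\dots,q.
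\end{equation}
For any $u$ and any ordering, the sheaves on the left are the graded pieces of a filtration of $J_u$, by Lemma~\ref{pieces}(3).

First, adapted elements exist. Refine the sequence $(u^j)$ periodically, passing from $u^j$ to $u^{j+1}$ by adding the $\chi_\gamma$ for $\gamma\subseteq I_j$ one at a time. By \eqref{split} and Lemma~\ref{pieces}(3), each step from $w$ to $w+\chi_\gamma$ satisfies $J^\gamma_w=N^\gamma$. A term of the refined sequence at which $\chi_\beta$ is added is thus adapted.

Second, there are finitely many adapted elements modulo $\Z\one$. Choose $m$ such that each $N^\gamma(m)$ is globally generated and has vanishing $H^1$. If $u$ is adapted, the same holds for their iterated extension $J_u(m)$. Then $H^1(\X,\J_u(m))=0$ by Nakayama's Lemma, so the sections of $J_u(m)$ lift to $\J_u(m)$. As $k$ is infinite, some section $g$ of $\J_u(m)$ generates it at the generic points of all the $X_i$. Fix a section $h$ of $\mo_\X(1)$ vanishing on no $X_i$. Then $u=v(g/h^m)$, and $g/h^m$ lies in the finite-dimensional space $h^{-m}H^0(\X_\eta,\J(m))$, which does not depend on $u$. Lemma~\ref{basic}(2) yields the claim.

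Third, let $u$ be adapted, and suppose that $J^\delta_u=N^\delta$ for some $\delta=\gamma_b$ with $b>1$. We claim that $u+\chi_\delta$ is adapted, for the ordering obtained by moving $\delta$ to the end. Consider the graded pieces of $J_{u+\chi_\delta}$ for this ordering. For $a<b$, the piece indexed by $\gamma_a$ is contained in $N^{\gamma_a}$ by Lemma~\ref{pieces}(2). For $a>b$, it is the same sheaf as in \eqref{adapted}. The last piece is $J^\delta_{u+\one}=J^\delta_u=N^\delta$. As $J_u$ and $J_{u+\chi_\delta}$ have the same Hilbert polynomial, all the inclusions are equalities.

This operation increases $u$ without changing its coordinates in $\beta$. By the second step, it can be repeated only finitely many times. Moreover, $J_u^\gamma\supseteq N^\gamma$ for each adapted $u$ and each $\gamma\in\Pi$, by Lemma~\ref{pieces}(2). So there is $u$ such that
$$
J_u^\beta=N^\beta\quad\text{and}\quad J_u^\gamma\supsetneq N^\gamma\ \text{ for each }\gamma\neq\beta.
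$$

Finally, a map $J_u\to N^\gamma$ is the projection to $J^\gamma_u$ followed by multiplication by some $f\in\prod_{i\in\gamma}k(X_i)$ with $fJ^\gamma_u\subseteq N^\gamma$. Then $fN^\gamma\subseteq N^\gamma$, so $f\in\End(N^\gamma)=k$. Hence $\Hom(J_u,N^\gamma)=0$ for $\gamma\neq\beta$, and $\Hom(J_u,N^\beta)$ is spanned by the projection, which is surjective.
\end{proof}

Let $\I\subseteq\mo_{\X\times_RZ}$ be the universal ideal. It is flat over $Z$, and its fiber over $z$ is $I$.

\begin{Lem}\label{regular}
If $\dim\Hom(J_u,I)=1$, then the identity of $\p(V)$ extends to a morphism $U\to\p(M_u)$ on a neighborhood $U$ of $z$ in $Z$. If $\ell$ is the corresponding line subbundle, then multiplication maps $\J_u\boxtimes\ell$ into $\I$, and the fiber of this map over $z$ spans $\Hom(J_u,I)$.
\end{Lem}

\begin{proof}
Let $A:=\mo_{Z,z}$. It is a domain, flat over $R$, whose fraction field $\kappa$ is the function field of $\p(V)$. Since $\X_A$ is projective and $\I_A$ is flat over $A$, by \cite[7.7.8]{EGA} there is a finite $A$-module $Q$ with
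$$
\Hom_A(Q,N)\cong\Hom_{\X_A}(\J_u\otimes_RA,\ \I_A\otimes_AN),
$$
functorially in the $A$-module $N$. For $N=k$ this space has dimension one by hypothesis. For $N=\kappa$ it is $\Hom(\J_\kappa,s\J_\kappa)=\kappa s$, where $s\in V\otimes\kappa$ spans the tautological line. As $A$ is a local domain, it follows that $Q\cong A$. So there is a map $\varphi\colon\J_u\otimes A\to\I_A$ whose fiber over $z$ spans $\Hom(J_u,I)$.

By flat base change, we may view $\varphi$ in $\Hom(\J_u,\mo_\X)\otimes_RA$. By \eqref{MHom}, the lattice $M_u$ is a direct summand of the free module $\Hom(\J_u,\mo_\X)$. Since $\varphi$ is generically a multiple of $s$, we get $\varphi\in M_u\otimes A$. Its value at $z$ is nonzero, since $I\to\mo_X$ is injective. So $\varphi$ spans a line subbundle of $M_u\otimes\mo$ near $z$, with the stated properties.
\end{proof}

\begin{theorem}\label{main}
Let $z\in Z(k)$, and let $q\leq n+1$ be the number of indecomposable summands of its ideal. Then a neighborhood of $z$ in $Z$ is isomorphic over $R$ to an open subscheme of the Mustafin variety of $q$ of the lattices $M_u$. In particular, $Z$ is smooth over $R$ at $z$ if $q=1$. The scheme $Z$ is normal and Cohen--Macaulay, and $Z_k$ is connected, reduced and Cohen--Macaulay.
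\end{theorem}

\begin{proof}
For each $\beta\in\Pi$ choose $u(\beta)$ as in Proposition~\ref{cover}. By Lemma~\ref{regular}, on a neighborhood $U$ of $z$ there are line subbundles $\ell_\beta\subseteq M_{u(\beta)}\otimes\mo_U$ defining a morphism
$$
f\colon U\longrightarrow\prod_{\beta\in\Pi}\p(M_{u(\beta)})
$$
that is the diagonal on the generic fiber. As $U$ is integral, $f$ factors through a birational morphism to the Mustafin variety $\mathcal M$ of the $M_{u(\beta)}$.

The multiplication map
$$
\bigoplus_{\beta\in\Pi}\J_{u(\beta)}\boxtimes\ell_\beta\longrightarrow\I
$$
is surjective on the fiber over $z$, because the summand indexed by $\beta$ has image $I^\beta$ there. Since $\X$ is proper, we may shrink $U$ so that it is surjective on $\X\times_RU$.

Thus, for each morphism $T\to U$, the ideal of the corresponding subscheme of $\X_T$ is determined by the pullbacks of the $\ell_\beta$. As $U$ is a subscheme of the Hilbert scheme, $f$ is a monomorphism. So $U\to\mathcal M$ is separated, quasi-finite and birational. Since $\mathcal M$ is normal, it is an open embedding by Zariski's Main Theorem.

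These neighborhoods cover $Z$, which is proper over $R$. The local properties of $Z$ and $Z_k$ thus follow from those of Mustafin varieties. Finally, $H^0(Z,\mo_Z)=R$, so $Z_k$ is connected.
\end{proof}

\begin{Cor}\label{components}
The morphism $\alpha\colon\lp\to Z$ is a strictly semistable resolution with connected fibers. The irreducible components of $Z_k$ correspond bijectively to the $u\in H/\Z\one$ such that
$$
V_u\cap\End(J_u)s=ks\quad\text{for a general }s\in V_u,
$$
the intersection being taken in $E$. The component corresponding to $u$ is $\alpha(C_u)$, and it is birational to $\p(V_u)$.
\end{Cor}

\begin{proof}
The morphism $\alpha$ is proper and birational, and $Z$ is normal. So $\alpha$ has connected fibers and is an isomorphism over the generic points of $Z_k$. Hence the components of $Z_k$ are the birational images of those $C_u$ on which $\alpha$ is generically finite. If $s\in V_u$ has full support, then $\alpha([s])$ has ideal $sJ_u$. Another element $s'$ of full support gives the same ideal if and only if $s'/s$ is an automorphism of $J_u$. These $s'$ form a nonempty open subset of the vector space $V_u\cap\End(J_u)s$.
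\end{proof}

\section{Applications}\label{applications}

We first remove the restrictions on $R$.

\begin{Cor}\label{anydvr}
Let $\X$ be flat and projective over an arbitrary discrete valuation ring, with geometrically integral generic fiber and geometrically reduced special fiber. Then the closure in the Hilbert scheme of any linear system on the generic fiber is normal and Cohen--Macaulay. Its geometric special fiber is connected, reduced and Cohen--Macaulay, with rational components.
\end{Cor}

\begin{proof}
The ring has a faithfully flat extension to a complete discrete valuation ring with algebraically closed residue field. Schematic closure commutes with this extension, and normality and the Cohen--Macaulay property descend. Apply Theorem~\ref{main} and Corollary~\ref{components}.
\end{proof}

A natural way to compactify a family of linear series is to view each linear system as a subscheme of a Hilbert scheme, and to take limits of these subschemes. We can now say what all the boundary points look like.

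\begin{Cor}\label{moduli}
Let $S$ be an integral Noetherian scheme. Let $\X\to S$ be flat and projective, with geometrically reduced fibers and geometrically integral generic fiber, and let $V$ be a linear series on the generic fiber. Let $P$ be the Hilbert polynomial of its divisors, and $S'$ the closure of the point $[\p(V)]$ in the Hilbert scheme of $\Hilb^P_{\X/S}$ over $S$. Then each geometric point of $S'$ parameterizes a connected, reduced, Cohen--Macaulay scheme with rational components.
\end{Cor}

\begin{proof}
Each point of $S'$ other than the generic one is the center of a discrete valuation ring of the function field of $S'$. The pullback to this ring of the universal subscheme is flat, so it is the closure of $\p(V)$. Apply Corollary~\ref{anydvr}.
\end{proof}

The total spaces that occur in this proof are in general singular, even if $\X$ is regular.

\begin{Exa}
Let $\X_\eta=\p^1_K$, and let $V$ be the complete series of degree one. Then $Z$ is the Hilbert scheme of one point, that is, $Z=\X$. Take for $\X$ the Mustafin variety of three distinct lattices of colength one in $R^2$. Its special fiber consists of three lines meeting like the coordinate axes of $\mathbb A^3$. So $Z_k$ need not be Gorenstein, and $\alpha$ need not be an isomorphism. The ideal of the triple point has three summands, in agreement with Theorem~\ref{main}.
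\end{Exa}

\section{Nonreduced special fibers}\label{nonreduced}

The definition of $Z$ makes sense without the assumption that $X$ is reduced. We show that the conclusions then fail.

\begin{theorem}\label{universal}
Let $r\geq1$. Let $Y$ be an integral projective $R$-scheme with a morphism $Y\to\p^r_R$ that is an isomorphism on generic fibers. Then there are a flat projective $R$-scheme $\X$, whose generic fiber is a projective space and whose special fiber is smooth away from one point, and a linear system of hyperplanes on $\X_\eta$, such that $Z\cong Y$.
\end{theorem}

\begin{proof}
Write $\p^r_R=\p(N)$ and $V:=N\otimes K$. Choose a very ample sheaf on $Y$ whose restriction to $\p(V)$ is $\mo(m)$ with $m\geq2$. The dual of its module of sections is a lattice $\Lambda$ in the space of symmetric tensors in $V^{\otimes m}$. We have a closed embedding $Y\to\p(\Lambda)$, given on the generic fiber by $[s]\mapsto[s^{\otimes m}]$. Rescaling $\Lambda$, assume that it contains the module $T$ of symmetric tensors in $N^{\otimes m}$.

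Let $A:=\Sym(N\oplus N^{\otimes(m-1)})$, with graded pieces $A_d$. Then $N\otimes N^{\otimes(m-1)}$ is a direct summand of $A_2$, and hence so is $T$. Put $\Theta:=A_2+\Lambda\subseteq A_2\otimes K$. As $A_2\cap\Lambda=T$, we have $\Theta/\Lambda=A_2/T$. Choose $b\geq0$ with $t^b\Theta\subseteq A_2$, and put
$$
A':=R\oplus t^bA_1\oplus t^b\Theta\oplus A_3\oplus A_4\oplus\cdots.
$$
This is a finitely generated graded subalgebra of $A$. Let $\X:=\Proj A'[h]$, for a variable $h$ of degree one. It is flat and projective over $R$. The natural map $\Proj A[h]\to\X$ is an isomorphism away from the origin of the special fiber, because $A'$ contains $t^bA$ and all $A_d$ for $d\geq3$. View $V\subseteq A_1\otimes K$ as a linear system of hyperplanes.

Let $\sigma\subseteq N\otimes\mo_Y$ and $\lambda\subseteq\Lambda\otimes\mo_Y$ be the tautological lines. Over any field, a nonzero $s$ and a tensor $e$ have $s\otimes e$ symmetric if and only if $e$ is a multiple of $s^{\otimes(m-1)}$. So the multiplication map
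$$
\sigma\otimes A_1\longrightarrow(A_2/T)\otimes\mo_Y
$$
has constant rank, and its kernel is $\sigma^{\otimes m}$. This kernel maps into $\lambda$, because it does so generically and $Y$ is integral. Put $W:=\lambda+\sigma A_1\subseteq\Theta\otimes\mo_Y$. Then $W\cap(\Lambda\otimes\mo_Y)=\lambda$. So $(\Theta\otimes\mo_Y)/W$ is an extension of the cokernel of the above map by $(\Lambda\otimes\mo_Y)/\lambda$, both locally free. Hence $W$ is a subbundle, and $\lambda$ remains the intersection of $W$ with $\Lambda\otimes\mo$ after any base change.

Consider the graded submodule
$$
t^b\sigma\oplus t^bW\oplus\sigma A_2\oplus\sigma A_3\oplus\cdots\ \subseteq\ A'\otimes\mo_Y.
$$
Its quotient is locally free in each degree, and over $\p(V)$ it is the ideal generated by $\sigma$. Since $Y$ is integral, it is an ideal. Its extension to $A'[h]\otimes\mo_Y$ defines a flat family of subschemes of $\X$, and thus a morphism $Y\to\Hilb_{\X/R}$ extending the embedding of $\p(V)$.

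After any base change, the restriction of the family to the chart $h\neq0$ determines $W$, hence $\lambda$, hence the map to $Y\subseteq\p(\Lambda)$. So the morphism is a proper monomorphism, that is, a closed embedding. As $Y$ is integral, its image is $Z$.
\end{proof}

For instance, blowing up a smooth subvariety of $\p^r_k$ gives a component of $Z_k$ that is a projective bundle over that subvariety. The total spaces in Theorem~\ref{universal} are in general not normal. The last example shows that regularity of the total space does not make up for a nonreduced fiber.

\begin{Exa}\label{double}
Let $R:=\mathbb C[[t]]$. Let $C$ be a cubic form defining a smooth plane curve $Y$, let $G$ be a general sextic form, and let $\X\subseteq\p^2_R$ be given by $C^2=tG$. Its only singularities are $18$ ordinary double points, where $C=G=t=0$. The subschemes constructed below avoid these points, so the argument applies equally to the regular scheme obtained by blowing them up. Let $V$ be the space of quartic forms, so that $Z_k$ has pure dimension $14$. We claim that a component of $Z_k$ dominates $Y$, and thus is not unirational.

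Let $\widetilde Y\to Y$ be the double cover $w^2=G$, of genus $10$. The sections of $\mo_{\widetilde Y}(4)$, which has degree $24$, are the $a+bw$ with $a\in H^0(\mo_Y(4))$ and $b\in H^0(\mo_Y(1))$. The pairs $(y,[a+bw])$ with $y\in Y$ and $a(y)=b(y)=0$ form an irreducible variety $\Sigma$ of dimension $13$. Take a general such pair, and let $y^\pm$ be the points over $y$. The sheaf $\mo_{\widetilde Y}(4)(-y^+-y^-)$ has degree $22$, so it is very ample. Hence $a+bw$ has simple zeros at $y^\pm$ and at $22$ other points, and these have distinct images in $Y$, away from $y$ and from $G=0$.

Lift $a$ to a quartic form, choose a quartic form $a_1$ with $a_1(y)\neq0$, and let $\tau^2=t$. For $\mu\in\mathbb C$ consider
$$
s_\mu:=\tau(a+\tau\mu a_1)+Cb.
$$
Putting $C=\tau w$, we get $s_\mu/\tau=a+bw+\tau\mu a_1$ on a family over $\mathbb C[[\tau]]$ with special fiber $\widetilde Y$. So the divisor of $s_\mu$ consists of $24$ sections, two of which specialize to $y$. Dehomogenize near $y$, and complete $C$ to local coordinates $(x,C)$ centered at $y$. Modulo $\tau^2$, these two sections have coordinates
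$$
C=\pm\tau w_0,\qquad x=\tau\Big(c_\pm-\frac{\mu\,a_1(y)}{a'\pm w_0b'}\Big).
$$
Here $w_0:=w(y^+)\neq0$, the constants $c_\pm$ do not depend on $\mu$, and $a',b'$ are the derivatives at $y$ along $Y$ with respect to $x$. By generality, $b'\neq0$. So the limit divisor consists of $22$ reduced points and a subscheme of length two at $y$, whose tangent direction varies with $\mu$.

The cycle of this limit is the image in $Y$ of the divisor of $a+bw$. It determines the point of $\Sigma$ up to finitely many choices. We thus have an irreducible family of cycles of dimension $13$, each supporting a curve of limit divisors. These limit divisors fill a dense subset of a component of $Z_k$. Taking the unique nonreduced point defines a dominant rational map from that component to the elliptic curve $Y$.
\end{Exa}

\begin{thebibliography}{99}

\bibitem{AE} O.~Amini and E.~Esteves, \emph{Tropicalization of linear series and tilings by polymatroids}, arXiv:2405.04306.

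\bibitem{B+} F.~Bastianelli, C.~Ciliberto, T.~Dedieu, C.~Galati, M.~Lelli-Chiesa and E.~Sernesi, \emph{The Caporaso--Harris--Ran degeneration principle: proof and applications}, arXiv:2505.09623.

\bibitem{CHSW} D.~Cartwright, M.~H\"abich, B.~Sturmfels and A.~Werner, \emph{Mustafin varieties}, Selecta Math. (N.S.) 17 (2011), 757--793.

\bibitem{CD} C.~Ciliberto and T.~Dedieu, \emph{Limits of pluri-tangent planes to quartic surfaces}, in: Algebraic and Complex Geometry, Springer Proc. Math. Stat. 71, Springer, 2014.

\bibitem{DEV} F.~De Le\'on, E.~Esteves and E.~Vital, \emph{On the Hilbert polynomial of the linked projective space}, arXiv:2609.37634.

\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986), 337--371.

\bibitem{ENR} E.~Esteves, A.~Nigro and P.~Rizzo, \emph{Level-$\delta$ limit linear series}, arXiv:1606.04281.

\bibitem{EO} E.~Esteves and B.~Osserman, \emph{Abel maps and limit linear series}, Rend. Circ. Mat. Palermo 62 (2013), 79--95.

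\bibitem{ESV1} E.~Esteves, R.~Santos and E.~Vital, \emph{Quiver representations arising from degenerations of linear series, I}, arXiv preprint, December 2021.

\bibitem{ESV2} E.~Esteves, R.~Santos and E.~Vital, \emph{Quiver representations arising from degenerations of linear series, II}, sequel to \cite{ESV1}.

\bibitem{F} G.~Faltings, \emph{Toroidal resolutions for some matrix singularities}, in: Moduli of Abelian Varieties, Progr. Math. 195, Birkh\"auser, 2001, 157--184.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, seconde partie}, Publ. Math. IH\'ES 17 (1963).

\bibitem{HL} M.~A.~Hahn and B.~Li, \emph{Mustafin varieties, moduli spaces and tropical geometry}, arXiv:1707.01216.

\bibitem{Ha} R.~Hartshorne, \emph{Algebraic Geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{HZ} X.~He and N.~Zhang, \emph{Degenerations of Grassmannians via lattice configurations}, arXiv:1910.08163.

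\bibitem{M} G.~A.~Mustafin, \emph{Nonarchimedean uniformization}, Math. USSR-Sb. 34 (1978), 187--214.

\bibitem{O} B.~Osserman, \emph{Limit linear series for curves not of compact type}, arXiv:1406.6699.

\end{thebibliography}

\end{document}
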